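# Curves on K3 surfaces from the non-liftability of Frobenius

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chen, Gounelas and Liedtke state the following theorem.

**Theorem A** [CGL]. *Let $X$ be a projective K3 surface over an algebraically closed field of characteristic $\ne2,3$. Let $g\ge0$, with $g\le1$ if the characteristic is positive. Then $X$ contains integral curves of geometric genus $g$ and unbounded degree.*

For $g=0$, the elliptic case was known by [BT, Ha, Ta1], and the case of odd Picard rank by [LL], building on [BHT]. The core of [CGL] concerns the remaining surfaces. Call $X$ *exceptional* if it is not elliptic, has Picard rank 2 or 4, and its effective cone is spanned by finitely many smooth rational curves.

I know of no other proof covering all exceptional surfaces. Over number fields, the theorems on Picard rank jumps [SSTT, Ta2] give either infinitely many rational curves or infinitely many unirational reductions.

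**Theorem 1.** *Theorem A holds in characteristic zero for every $X$ and every $g$. In characteristic $\ge5$ it holds for every non-exceptional $X$.*

**This falls short of the full Theorem A: I do not prove it for exceptional surfaces in positive characteristic.** Section 5 explains why I have not borrowed that case from [CGL].

What is new is the proof, whose main step is the following.

**Theorem 2.** *A projective K3 surface in characteristic zero that contains smooth rational curves $R_1,R_2$ with $R_1\cdot R_2\ge3$ contains infinitely many rational curves.*

We rescale a neighbourhood of $R_1\cup R_2$ until it becomes a cone. Modulo $p$ the cone contains an explicit rational curve, coming from $u^p+(1-u)^p=1$. A dimension count forces this curve to deform. It cannot lift to the cone in characteristic zero, so it lifts to $X$.

No result of [CGL] is used. The proof dispenses with their regeneration theorem, the marked point trick, the existence theorems for generic lattice-polarised surfaces (their appendix and [CGL2]), the Nikulin–Vinberg classification, and the case-by-case treatment of genus one.

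Besides textbook facts [Hu], we use these results.

* **(BM)** Every effective divisor on a K3 surface is linearly equivalent to a sum of rational curves (Bogomolov–Mumford; [LL, Theorem 2.1]).
* **(EO)** In characteristic $\neq2,3$, a K3 surface that is elliptic [Ta1] or has odd Picard rank [LL] contains infinitely many rational curves. The hypothesis "non-supersingular" in [LL] is automatic by the Tate conjecture, now a theorem.
* **(Ord)** A K3 surface over a number field has good ordinary reduction at infinitely many places [BZ]. An ordinary K3 surface is not uniruled.
* **(SS)** A K3 surface of Picard rank 22 in odd characteristic has an automorphism whose characteristic polynomial on $\operatorname{Pic}$ is a Salem polynomial of degree 22 [Yu, Br].

## 2. Theorem 2 implies Theorem 1

There are only finitely many effective classes of bounded degree. A K3 surface with a nonzero isotropic class is elliptic, and such a class exists when the Picard rank is at least 5.

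If the Picard rank is 22, no nonzero class has finite orbit under the automorphism of (SS). Apply its powers to a rational curve and to a smooth elliptic fibre. We may therefore assume that the rank is less than 22. Then $X$ is not uniruled, and its rational curves do not move.

### Genus zero

Suppose $X$ has only finitely many rational curves. By (EO) it is not elliptic and has rank 2 or 4. By (BM) its effective cone is spanned by finitely many curves. An extremal curve has square $\le0$, hence square $-2$. So $X$ is exceptional.

The intersection matrix of these $(-2)$-curves is not negative definite. If all its off-diagonal entries were at most 2, their graph would contain an extended Dynkin diagram as an induced subgraph. This would give a nonzero isotropic class. So two of the curves have product at least 3, which in characteristic zero contradicts Theorem 2.

### Positive genus

Now assume $X$ has infinitely many rational curves. We use a standard dimension count (compare [BHT]), allowing singularities worse than nodes on the source.

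**Lemma 3.** *Let $C$ be a connected reduced projective curve of arithmetic genus $g$ with planar singularities. Let $f:C\to X$ be an embedding on a dense open set. Then the deformation space of $(C,f)$ has dimension at least $g$.*

*Proof.* The stack of such curves is smooth of dimension $3g-3$, and $\chi(f^*T_X)=2-2g$. So the deformation space of $(C,f,X)$ has dimension at least $20+g-1$. It maps to the 19-dimensional locus in $\operatorname{Def}(X)$ on which $\mathcal O(f_*C)$ deforms. ∎

**Genus one.** Suppose infinitely many rational curves $R$ are singular. The normalisation of $R$ either identifies two points or ramifies somewhere. So it factors through a nodal or cuspidal cubic $C$.

Otherwise infinitely many are smooth, and infinitely many of those are congruent modulo $4\operatorname{Pic}X$. Two such curves satisfy $R\cdot R'\equiv-2\pmod 4$, so $R\cdot R'\ge2$. Their union is then the image of a curve $C$ of Kodaira type $I_2$ or $III$.

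In both cases $(C,f)$ deforms, by Lemma 3. The image determines $(C,f)$ up to finitely many choices, so the image moves. Singular deformations of $C$ have only rational components, so the general deformation is smooth. This gives moving integral curves of genus one and unbounded degree.

**Genus $g\ge2$, characteristic zero.** Here we follow the idea of [CGL, §6.1]. Take two of these genus one families, of different degrees. The sum of their classes is big and nef. So one of the classes, $E$, has unbounded intersection with rational curves $R$.

Let $\varphi:Y\to X$ be the dominant morphism from the corresponding elliptic surface. Its ramification divisor $K_Y$ has degree zero on a general fibre, so $\varphi$ is étale along that fibre. Hence a general member of the family meets $R$ in at least $E\cdot R/\deg\varphi$ distinct points. Glue the two normalisations at $g$ of these points and apply Lemma 3.

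In characteristic zero, integral curves of geometric genus $h$ on $X$ move in at most $h$ dimensions (Arbarello–Cornalba; see [DS]). So the geometric genera of the components of the general deformation add up to $g$, and its dual graph is a tree. This graph is a contraction of the graph with two vertices joined by $g\ge2$ edges, so it is a point. We obtain an integral curve of genus $g$ in $|E+R|$. ∎

## 3. Two lemmas

From now on $p$ is an auxiliary prime, $k=\overline{\mathbb F}_p$, and $W=W(k)$.

### Chains of $(-2)$-curves

Let $N_n$ be the surface glued from affine planes with coordinates $(x_j,y_j)$, $0\le j\le n$, by
$$x_{j+1}=x_j^2y_j,\qquad y_{j+1}=1/x_j .$$
Thus $N_0=\mathbb A^2\subset N_1=T^*\mathbb P^1\subset N_2\subset\cdots$. Put $x=x_0$, $y=y_0$ and $\pi=xy$, so that $x_j=x\pi^j$ and $y_j=y/\pi^j$. The form $dx\wedge dy$ is regular and nowhere zero.

The *twisted* surface $N_n^\nu$ is obtained by adding $\nu x_{n-1}$ to the formula for $x_n$. It is the usual simultaneous resolution of $yx_n=\pi^n(\pi+\nu)$. In particular:

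> $(*)$ The map $(y,\pi,x_n):N_n^\nu\to\mathbb A^3$ is proper. For $\nu=0$, its fibre over the origin is a chain of $n$ $(-2)$-curves.

An *arm* of length $n$ is a smooth formal surface over $W$, complete along a transversal chain $T=T_1+\dots+T_n$ of $(-2)$-curves $T_j\cong\mathbb P^1_W$. It comes with two disjoint formal curve germs $T_0$ and $T_{n+1}$, which cross $T_1$ and $T_n$ transversally away from the nodes.

**Lemma 4.** *An arm is isomorphic to the completion of $N_n$ along its chain, with $T_0=\{x=0\}$ and $T_{n+1}=\{y_n=0\}$.*

*Proof.* The ideal $I$ of $T$ has nonnegative degree on each component, so $H^1(I^j/I^{j+1})=0$ for all $j\geq 0$. Hence a line bundle of degree zero on each component is trivial. So there are functions $y,\pi$ with
$$\operatorname{div}y=\sum_{j=0}^{n+1}jT_j,\qquad \operatorname{div}\pi=\sum_{j=0}^{n+1}T_j .$$
Then $x_j=\pi^{j+1}/y$ and $y_j=y/\pi^j$ are local equations of $T_j$ and $T_{j+1}$. They define a morphism to $N_n$ that identifies the two chains and their conormal bundles. It is therefore an isomorphism on completions. ∎

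Write $(z,w)=(y_n,x_n)$. Twisting an arm amounts to regluing its last chart by
$$\tau(z,w)=(z,\,w-\nu/z).$$

### Removing a twist

The twist will supply one extra parameter in a dimension count. The next lemma shows that this parameter vanishes in the end. It is a form of Bloch's semiregularity argument [Bl].

Let $O$ be a complete discrete valuation ring with uniformiser $\varpi$ and residue field $k$, and let $\nu\in\varpi O$. Let $\mathcal X/O$ be a smooth projective family of K3 surfaces. Let $V$ be its completion along a smooth affine curve in $\mathcal X_k$. Suppose $V$ has étale coordinates $(z,w)$ such that the curve is $w=0$ and $z$ has a single zero $Q$ on it.

**Lemma 5.** *Let $C$ be a proper flat formal $O$-curve, covered by open sets $C',C''$. Let $f':C'\to\mathcal X$ and $f'':C''\to V$ satisfy*
$$C\setminus C'=f''^{-1}(Q),\qquad f'=\tau\circ f''\ \text{ on }C'\cap C''.$$
*Assume that the class of the image cycle of $C_k$ lifts to a line bundle $L$ on $\mathcal X$. Assume also that $z\circ f''$ has $d$ zeros on the generic fibre, counted with multiplicity, with $p\nmid d$. Then $\nu=0$.*

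*Proof.* Suppose $\nu\ne0$. We form images of curves as relative Cartier divisors, compatibly with base change [KM].

Let $U=\mathcal X\setminus Q$. The map $f'$ is proper over $U$; let $D$ be its image divisor there. Modulo $\nu$ the two maps glue, so $D$ extends over $Q$. Since $H^1(\mathcal X_k,\mathcal O)=0$, the bundle $\mathcal O(D)\otimes L^{-1}$ is trivial modulo $\nu$. Modulo $\varpi\nu$ it therefore defines a class in $H^1(U_k,\mathcal O)$. We compute the boundary of this class in $H^2_Q(\mathcal O)$.

The set $f''^{-1}(Q)$ is open and closed in the fibre of $C_k$ over $Q$. Let $h\in O[[z,w]]$ define the image under $f''$ of its formal neighbourhood. Let $h'$ define the image under $f'$ of the formal neighbourhood of the rest of the fibre. Modulo $\varpi$, $h$ is a unit times $w^d$.

Work modulo $\varpi\nu$ on the punctured formal neighbourhood of $Q$. Where $w\ne0$, the divisor $D$ has equation $h'h$. Where $z\neq0$, it has equation
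$$h'\cdot h(z,w+\nu/z)=h'h\Bigl(1+\nu\,\frac{\partial_wh}{zh}\Bigr).$$
So the boundary is $\pm[d/(zw)]$.

By exactness, this class maps to zero in $H^2(\mathcal X_k,\mathcal O)$. But its Serre pairing with a nowhere vanishing 2-form $\sigma$ is $\pm d\cdot\operatorname{Res}_Q\bigl(\sigma/(zw)\bigr)\ne0$. ∎

## 4. Proof of Theorem 2

Suppose $X$ has only finitely many rational curves, and let $Z$ be their union. Since $R_1\cdot R_2\ge3$, one of the following holds. Each case comes with weights $(\alpha,\beta)$.

| Case | Position of $R_1$ and $R_2$ | $(\alpha,\beta)$ |
|---|---|---|
| I | contact of order $m\ge3$ at a point $P$ | $(1,m)$ |
| II | contact $m=2$ at $P$, transversal at $P'$ | $(1,2)$ |
| III | contact $m=2$ at every common point, among them $P\ne P'$ | $(1,2)$ |
| IV | transversal at three or more points | $(0,1)$ |

Spread everything out over a smooth finitely generated $\mathbb Z$-algebra $B$. We keep the points of $R_1\cap R_2$ disjoint and their contact orders constant. One further localisation of $B$, independent of $p$, is specified in Step 1.

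Apply (Ord) to a fibre over a number field. This gives a point $B\to k$, with $p$ as large as we like, such that $X_k$ is not uniruled. Lift it to an injection $B\to W$ by giving étale coordinates algebraically independent values. Let $\mathcal X/W$ be the resulting family.

### Step 1. The arms

We choose two or three arms that share a *core*. In Cases I–III the core is the formal neighbourhood of the point $T_0\cap T_1$. In Case IV it is the formal neighbourhood of $T_1$.

Each arm is the formal neighbourhood of an unramified map from a chain. It is obtained by gluing the completions along the locally embedded pieces.

* **Case I.** The arms are $R_1$ and $R_2$, with core at $P$.
* **Case II.** The first arm is $R_1$ followed by a copy of $R_2$ attached at $P'$. The second is $R_2$. The core is at $P$.
* **Case III.** Contract $R_1$, and regard the result as a smooth orbifold $\mathcal Y$. Apply Lemma 4 to $R_1$, with $P$ at $x=0$ and $P'$ at $x=\infty$. The orbifold chart is then $(y,xy,x^2y)=(\xi^2,\xi\eta,\eta^2)$.

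  Near $P$, the curve $R_2$ is $y=x^2\cdot(\text{unit})$. So it lifts to two smooth branches $\eta=\pm\gamma\xi^2+\cdots$, with $\gamma$ a unit. Near $P'$ it lifts to $\xi=\pm\gamma'\eta^2+\cdots$, and it lifts likewise at the other common points. Thus $R_2\to\mathcal Y$ is an unramified morphism. Its normal bundle has degree $-2$, because $K_{\mathcal Y}$ is trivial.

  The arms are three copies of its formal neighbourhood. They pass through the core $\operatorname{Spf}W[[\xi,\eta]]$ along the two branches from $P$ and one branch from $P'$. For the third arm, take $T_0$ to be the first branch.
* **Case IV.** The arms have lengths $5,2,5$. Each starts with $R_1$, and they continue through three different points of $R_1\cap R_2$. They alternate between $R_1$ and $R_2$, with consecutive nodes at different points.

In every case the second arm ends with $R_2$. Choose its germ $T_{n+1}$ away from $R_1$.

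Give the arms the coordinates of Lemma 4. Give the coordinates $x,y$ of the first arm the weights $\alpha,\beta$. In Cases I–III we can rescale by units so that, up to terms of higher weight,
$$\text{the second arm has coordinates }(x,\ y+x^m),\quad\text{and the third has }(y,\ x).\tag{1}$$
In Case IV the changes of coordinates are, up to higher weight, automorphisms of the line bundle $T^*\mathbb P^1$ covering Möbius transformations.

The weight filtration on the core is determined by algebraic data: the order along $R_1$ in Case IV, and a finite jet of the first branch otherwise. So we may assume $B$ was localised so that the initial form of the equation of $Z$ on the core is nonzero modulo $p$.

### Step 2. Rescaling

Let $\Lambda=W[[e,\mu]]$. For each arm take a copy of $N_n$ over $\Lambda$, completed along the closed fibre. For the second arm use $N_n^\mu$ instead. Call these the *pieces*.

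Conjugate the changes of coordinates on the core by
$$\epsilon:(x,y)\mapsto(e^\alpha x,\ e^\beta y).$$
For the third arm in Case III, $\alpha$ and $\beta$ are interchanged. Terms of higher weight acquire positive powers of $e$. So the conjugated changes converge $e$-adically on all of $N_0$ in Cases I–III, and on all of $N_1$ in Case IV. Glue the pieces along this open set, again called the core.

We obtain a smooth formal surface $S$ over $\Lambda$, not necessarily separated. The canonical bundle of $S_k$ is trivial. We need to understand $S$ in two situations.

**When $e\ne0$.** Let $\Lambda\to O$ be a local homomorphism, with $O$ as in Lemma 5 and $e\ne0$ in $O$. Put $\nu=e^{\alpha+\beta}\mu$. The map $\epsilon$ takes $N_n^\mu$ to $N_n^\nu$, and multiplies $y,\pi,x_n$ by positive powers of $e$.

By $(*)$, $\epsilon$ therefore maps the rigid generic fibre of each piece into the rigid generic fibre of its arm, the second arm being twisted by $\nu$. By construction these maps agree on the core.

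**When $e=0$.** The gluing is given by the leading terms. On each piece consider
$$\lambda=\alpha x\,dy-\beta y\,dx=\alpha\,d\pi-(\alpha+\beta)\,\pi\,\frac{dx}{x}.$$
These forms agree on the core up to constant units. So after rescaling they define one form $\lambda$.

On an untwisted chart, $\pi\,dx/x=y_j\,dx_j-j\,d\pi$ is regular. On the twisted chart, $\pi=x_ny_n-\mu$. So the only pole of $\lambda$ is a logarithmic pole along $y_n=0$ in the second piece. Its residue is a unit times $(\alpha+\beta)\mu$.

Define rational functions $G$ and $s$ as follows.

* In Cases I–III, put $G=y/x^m$ and $s=x$. Then $\lambda=s^{m+1}dG$.
* In Case IV, let $G$ be the base coordinate on $T^*\mathbb P^1$ that places the three arms at $0,\infty,1$ in that order. Define $s$ by $\lambda=s\,dG$.

### Step 3. The Frobenius curve

We define $f_0:\mathbb P^1_k\to S_k$ by formulas on the core. By $(*)$, a branch extends into a given piece exactly when that piece's functions $y,\pi,x_n$ are regular on it.

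**Cases I–III.** With $a+b=c$, put
$$x=\frac{(1-u)^c}{u^a},\qquad G=\frac{u^p}{(1-u)^p}.$$
Since $u^p+(1-u)^p=1$,
$$y=u^{p-ma}(1-u)^{mc-p},\qquad y+x^m=u^{-ma}(1-u)^{mc-p}.$$
By (1), the map extends

* at $u=0$, into the first piece (of length $n$), if $(m+1+\frac1n)\,a\le p$;
* at $u=\infty$, into the second piece, if $(m+2)\,b\le p$;
* at $u=1$, into the core if $mc\ge p$, or into the third piece of Case III if $5c\ge2p$.

For large $p$, the following choices satisfy these conditions:
$$\text{I: } c=\lceil p/m\rceil,\ b=\lfloor c/2\rfloor;\qquad \text{II: } c=\tfrac{p+1}2,\ b=\lfloor p/4\rfloor;\qquad \text{III: } a=b=\lfloor p/4\rfloor .$$
In each of them $mc<p+m$.

**Case IV.** Put $b=(p-1)/2$, and choose $a,c\le4p/5$ with $a+b+c=2p$. Set
$$G=u^p,\qquad s=u^{-a}(1-u)^{-c}.$$
At $u=0,\infty,1$, the fibre coordinate $x_1$ of the relevant piece has a pole of order $a,b,c$ respectively. The base coordinate $y_1$ vanishes to order $p$. Since $x_n=x_1^ny_1^{n-1}$, the map extends when the pole order is at most $(n-1)p/n$. This holds for the lengths $5,2,5$.

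In all cases $0<a,b,c<p$, and the divisor $y_n=0$ of the second piece pulls back to a divisor of degree $b$.

### Step 4. Deforming the curve

We have $\chi(f_0^*T_{S_k})=2$. The usual obstruction count (as in [Ko, II.1.7]) shows that the deformation ring of $f_0$ over $\Lambda$ has dimension at least $\dim\Lambda+2=5$.

Choose $v_1,\dots,v_4\in W$ whose reductions are distinct and different from $0,1$. Impose four equations, requiring each $s(f(v_i))$ to equal a fixed lift to $W$ of $s(f_0(v_i))$. The quotient ring still has positive dimension. So it has a local homomorphism to a complete discrete valuation ring $O$ that does not factor through $k$.

Let $F=\operatorname{Frac}O$, and let $f:\widehat{\mathbb P}^1_O\to S_O$ be the corresponding deformation.

**Claim.** $e\ne0$ in $O$.

*Proof.* Suppose $e=0$. The residues of $f^*\lambda$ add up to a unit times $(\alpha+\beta)b\mu$, so $\mu=0$. Then $f^*\lambda$ is a regular form on $\mathbb P^1_F$, hence zero. So $dG=0$ on the curve. Since $G$ is nonconstant, $F$ has characteristic $p$ and $G\in F(u^p)$.

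We show next that $\deg G=p$, and that the divisor of $s$ is supported on three points, with the same multiplicities as for $f_0$. Note that the degrees of pulled-back Cartier divisors are the same for $f$ as for $f_0$.

*Cases I–III.* Counted with multiplicity, $x$ has $a$ poles in the first piece, where $G=0$. It has $b$ poles in the second piece, where $G=-1$, and it has $c$ zeros.

The polar divisor of $G$ is at most $m$ times the zero divisor of $x$, plus the polar divisor of $y$ in the third piece. This bound has degree $\max(mc,p)<p+m<2p$. So $\deg G=p$, and $G$ is bijective on points. Hence $x$ has only two distinct poles. The single pole of $G$ leaves less than $m$ of the bound unused, so all zeros of $x$ lie at that pole.

*Case IV.* Here $G$ is a morphism on $S_O$, so $\deg G=p$ and $G$ is bijective on points. The curve defines a rational section of $G^*\mathcal O(-2)$. Its poles have orders $a,b,c$ and lie at the three points over $0,\infty,1$. It has no zeros, since $a+b+c=2p$.

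After a finite extension of $O$, the map $f$ is thus determined by four parameters: the three points and a scalar factor in $s$. A first-order variation of these parameters changes $\log s$ by a rational function with at most simple poles at $0,1,\infty$. If this function vanishes at the four points $v_i$, it is zero. The variation is then zero too, because the three multiplicities are prime to $p$.

So the values $s(f(v_i))$ are étale coordinates on the parameter space. They are fixed, so $f$ is the constant deformation. Together with $p=e=\mu=0$ in $O$, this says that our homomorphism factors through $k$, a contradiction. ∎

### Step 5. Returning to $X$

Since $e\neq0$, Step 2 turns $f$ into compatible analytic maps from quasi-compact open subsets covering $\mathbb P^1_F$ to the arms, the second arm being twisted by $\nu$. The untwisted arms map to $\mathcal X$. In Case III they map to its contraction, but a nonconstant map from a smooth curve lifts uniquely to the blow-up $\mathcal X_F$.

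Let $V$ be the last chart of the second arm, with the points of $R_1\cap R_2$ removed, and let $Q$ be its origin. We have a map $f'$ to $\mathcal X_F$, defined away from the points that reduce to $Q$ in the second arm. We also have a map $f''$ to $V$, defined on the points that reduce into $V$ in that arm. On the overlap they differ by $\tau$.

By Raynaud's theory of formal models, these maps come from a formal curve $C$ as in Lemma 5. The image of $C_k$ is supported on $R_1\cup R_2$, so its class lifts. Moreover $d=b$ is prime to $p$. Lemma 5 gives $\nu=0$.

The maps therefore glue. By GAGA they give a nonconstant morphism $\mathbb P^1_F\to\mathcal X_F$. Let $\Gamma$ be its image.

Rational curves move neither on $X$ nor on $X_k$. So if $\operatorname{char}F=0$ then $\Gamma\subset Z$, and if $\operatorname{char}F=p$ then $\Gamma$ is defined over $k$. In either case, $\Gamma$ satisfies on the core an equation $h=0$, with coefficients in $W$ or $k$, whose initial form $h_0$ is nonzero over $k$.

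Let $r$ be the weight of $h_0$. The function $e^{-r}h(e^\alpha x,e^\beta y)$ vanishes on $f$ and reduces to $h_0$. So $h_0$ vanishes on $f_0$. But $h_0$ is weighted homogeneous, so on each component of its zero set either $s=0$ or $G$ is constant. Neither holds on $f_0$. This contradiction proves Theorem 2. ∎

## 5. The remaining case

Step 4 uses $p$ as a deformation parameter, so the method says nothing about exceptional surfaces in positive characteristic.

[CGL] treats these surfaces by arguing that a limit of integral curves stays integral when the Picard lattice does not jump (Theorem C; §§7.2 and 8). I could not verify one step of that argument. It needs the source curves to be generically smooth over every relevant component of the preimage of a Noether–Lefschetz curve. The construction appears to provide this for only one component.

Components parametrising integral and reducible curves can meet at a curve with a tacnode. For example, take the elliptic K3 surfaces
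$$y^2=x\bigl(x^2+t\,a(u)\,x+b(u)\bigr),$$
with $a,b$ very general of degrees 4 and 8. The Picard lattice has rank 10 both for very general $t$ and for $t=0$. Yet the eight integral nodal fibres, at $t^2a^2=4b$, all specialise to reducible fibres of type $III$. The fibre class is nef rather than ample, so this does not contradict Theorem C. It does suggest that the step needs a further argument. The proofs above do not depend on it.
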